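\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\begin{center}
{\LARGE Rigidity of Circle Packings with Crosscuts:\\[1ex] A Short Proof}
\vspace{2ex}\par
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Krieg and Wegert established a discrete identity theorem for circle packings
which fill a bounded, simply connected domain and are normalized by a crosscut
and the center of one disk. We give a short, self-contained proof of this
theorem in its full generality. The proof consists of one count of winding
numbers, a polynomial perturbation which removes all degenerate contacts, and
the maximum principle for radii.
\end{abstract}

{\bf keywords:}
circle packing, crosscut, fixed-point index, Schwarz's lemma, rigidity

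\section{Introduction}

Circle packings entered the theory of conformal mapping with Koebe's
paper~\cite{Koebe} and became a subject of their own after Thurston's lecture
of 1985; the standard account is Stephenson's book~\cite{Ste}. A basic question
is which normalization determines a packing that fills a given domain.
Schramm~\cite{Sch1} studied it for Jordan domains with some regularity. Krieg
and Wegert~\cite{KW} found a normalization which works in every bounded, simply
connected domain $G$.

Their model is a consequence of Schwarz's lemma. If a crosscut divides $G$ into
$G^-$ and $G^+$, then an analytic self-map of $G$ which maps $G^-$ into itself
and fixes a point of $G^+$ is the identity. Here is the discrete statement; the
terms are explained in Sections~\ref{sec.pack} and~\ref{sec.cuts}.

\begin{thm}[Krieg and Wegert]\label{thm.main}
Let $\cP=\{D_v\}$ and $\cP'=\{D'_v\}$ be univalent circle packings for a
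complex $K$, where $\cP$ fills the bounded, simply connected domain $G$ and
$\cP'$ is contained in $G$. Let $G^-$ be the lower domain of a crosscut or
maximal crosscut of $\cP$. Suppose that $D'_v\subset G^-$ for all lower
neighbors $v$ of the crosscut, and that $D_\alpha$ and $D'_\alpha$ are
concentric for some interior upper vertex $\alpha$. Then $D'_v=D_v$ for all
vertices $v$ accessible from $\alpha$.
\end{thm}

This is Theorem~2 of~\cite{KW} in the stronger form given there, in which the
inclusion is required only for the lower neighbors and not for all lower
vertices.

The only earlier proof known to us is the original one, which has 26 lemmas.
It moves the crosscut through the packing one disk at a time, using Schramm's
loners, prime ends, slits and a subdivision procedure. We follow a different
picture. An analytic map of $G$ into a compact subset of $G$ has exactly one
fixed point. If an invariant subdomain already accounts for it, none is left
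for the rest of $G$. For packings this becomes the inequality
\eqref{eq.final} below.

Counting fixed points of a map between two packings is the method of He and
Schramm \cite{HS1,HS2}; see also \cite[Chapter~8]{Ste}. From it we take the
circle index lemma, the use of conformal maps on interstices, and the idea of
perturbing one packing before counting. Our proof of the index lemma uses
Mishchenko's torus parametrization~\cite{Mis}. A close relative of our count
is Mishchenko's proof of Schramm's Incompatibility Theorem \cite{Sch2}, which
concerns topological rectangles in transverse position. What we add is a way to
handle an arbitrary boundary (Lemma~\ref{lem.arcs}), a perturbation which makes
all the inclusions we need strict at once (Lemma~\ref{lem.pert}), and a short
treatment of equal disks (Section~\ref{sec.proof}). No theorem about circle
packings is assumed.

\section{Circle Packings}\label{sec.pack}

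{\bf Complexes.}
A \emph{complex} $K$ is a finite, oriented triangulation of a closed disk, with
vertex set $V$. We regard edges $e$ and faces $\tau$ as sets of vertices. A set
$W\subset V$ is \emph{connected} if it spans a connected subgraph. Its
\emph{outer neighbors} are the vertices outside $W$ with a neighbor in $W$.
A vertex is \emph{accessible} from an interior vertex $\alpha$ if it is joined
to $\alpha$ by an edge path whose other vertices are all interior.
\smallskip

\noindent{\bf Packings.}
A (univalent) \emph{circle packing} $\cP$ for $K$ is a family of pairwise
disjoint open disks $D_v$, $v\in V$, in which the disks of neighbors touch and
the centers of every positively oriented face form a positively oriented
triangle. We write $x_e$ for the contact point of an edge and $I_\tau$ for the
\emph{interstice} of a face, the open curvilinear triangle between its disks.
The \emph{carrier} is the union of the closed disks and the interstices. As
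in~\cite{KW}, $\cP$ is \emph{contained in} $G$ if the interior of its carrier
lies in $G$, and $\cP$ \emph{fills} $G$ if, in addition, every boundary disk
touches $\partial G$. Objects belonging to a second packing $\cP'$ carry a
prime.

The segments between neighboring centers do not cross, because each lies in two
of the disks, apart from their contact point. Being positively oriented, the
triangles therefore tile the closed polygon $\Pi$ bounded by the segments of
the boundary edges. Each triangle consists of an interstice and three sectors.
The set
\[
O:=\operatorname{int}\Pi\;\cup\;\bigcup\nolimits_{v\in V}D_v
\]
is open and connected. It contains the closures of the interior disks, and all
of $\Pi$ except the contact points of boundary edges. If $\cP$ is contained in
$G$, then $O\subset G$.
\smallskip

\noindent{\bf Arcs.}
Arcs are closed and run counterclockwise on their circles. Let $\sigma_{v\tau}$
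be the side of $I_\tau$ on $\partial D_v$. If $v$ is a boundary vertex, the
circle $\partial D_v$ also has an \emph{exterior arc} $\delta_v$, which is its
part outside $O$. For interior $v$ put $\delta_v:=0$. As chains,
\begin{equation}\label{eq.bd}
\partial D_v=\delta_v+\sum_{\tau\ni v}\sigma_{v\tau},\qquad
\partial I_\tau=-\sum_{v\in\tau}\sigma_{v\tau}.
\end{equation}
If $\cP$ fills $G$, we fix a point $g_v\in\partial D_v\cap\partial G$ for each
boundary vertex $v$. It lies on $\delta_v$ and splits $\delta_v$ into two
(possibly degenerate) arcs $\beta_{ve}$, one for each boundary edge $e\ni v$,
with endpoints $g_v$ and $x_e$. For a boundary edge $e=\{u,v\}$, the path
$\beta_e:=\beta_{ue}+\beta_{ve}$ has its endpoints $g_u,g_v$ on $\partial G$.

An interstice is the ideal hyperbolic triangle spanned by its three contact
points inside the incircle of the corresponding triangle. Hence, for two
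packings, there is a M\"obius map $M_\tau$ which takes $I_\tau$ onto $I'_\tau$
and each $\sigma_{v\tau}$ onto $\sigma'_{v\tau}$.
\smallskip

Call a vertex $v$ \emph{fixed} if $D'_v=D_v$. We need the classical maximum
principle (cf.\ \cite[Theorem~11.6]{Ste}) in the following form.

\begin{lem}\label{lem.max}
Let $W$ be a connected set of interior vertices. If all outer neighbors of $W$
are fixed, then so are all vertices of $W$.
\end{lem}

\begin{proof}
Let $r_v$ be the radius of $D_v$. The angle $\theta$ at $v$ in the triangle of
a face $\{v,u_1,u_2\}$ satisfies
$\sin^{-2}(\theta/2)=(1+r_v/r_{u_1})(1+r_v/r_{u_2})$. If the maximum of $r'/r$
on $W$ exceeds $1$, it is attained at a vertex $v$ which has a neighbor with a
smaller quotient. Then no angle at $v$ is larger in $\cP'$ than in $\cP$, and
one is smaller, although both angle sums are $2\pi$. Thus $r'\le r$ on $W$, and
$r'=r$ by symmetry.

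Corresponding triangles with a vertex in $W$ are now congruent. They are linked
by common edges, so a single orientation-preserving isometry maps each onto its
partner. It fixes the centers of the outer neighbors, which include the extreme
points of the union of these triangles. So it is the identity.
\end{proof}

\section{Crosscuts}\label{sec.cuts}

A combinatorial crosscut is a sequence of distinct edges which leads across
$K$, face by face, from one boundary edge to another. Deleting these edges
splits the graph of $K$ into two connected parts, with the sets $V^-$ and $V^+$
of \emph{lower} and \emph{upper} vertices. The \emph{lower neighbors} are the
outer neighbors of $V^+$. A corresponding crosscut $J$ of $\cP$ in $G$ passes
through the contact points of the deleted edges and separates the lower disks
from the upper ones. The \emph{maximal} crosscut runs along the circles of the
upper disks and need not be a Jordan arc. In either case the \emph{lower
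domain} $G^-$ is the component of $G\setminus J$ containing the lower disks.

The construction of $J$ (see \cite[Section~3]{KW}) plays no role here. We
prove Theorem~\ref{thm.main} for any $V^\pm$ and $G^-$ with the following two
properties, which are part of the setting just described.
\begin{itemize}
\itemsep0mm
\item[(C1)] $V$ is the disjoint union of $V^-\ne\emptyset$ and $V^+$, and $V^+$
is connected and contains a boundary vertex.
\item[(C2)] $G^-$ is a subdomain of $G$ which contains the lower disks of $\cP$
and is disjoint from the upper ones.
\end{itemize}

\section{Winding Numbers}\label{sec.wind}

We work with $1$-chains of pairs $(z,w)\in\C\times\C$ which avoid the diagonal
$z=w$. Later $z$ will move in $\cP$ and $w$ in $\cP'$. For a chain $\sigma$ in
the plane and a point $p$, we write $\sigma\times p$ and $p\times\sigma$ for
the chains in which one coordinate rests at $p$. The \emph{index}
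$\ind\Gamma$ of a cycle $\Gamma$ is the winding number of $w-z$ about $0$. If
$\sigma$ is a cycle, then both $\ind(\sigma\times p)$ and $\ind(p\times\sigma)$
equal its winding number about $p$.

A loop in the product of two Jordan curves is \emph{monotone} if each
coordinate goes once around its curve in the positive direction, with pauses
allowed. The next lemma is a version of \cite[Lemma~2.2]{HS1}.

\begin{lem}\label{lem.circle}
Let $C,C'$ be smooth Jordan curves which meet transversally in at most two
points, and let $\gamma$ be a monotone loop in $C\times C'$ avoiding the
diagonal. Then $\ind\gamma\ge0$. If one curve lies inside the other, then
$\ind\gamma=1$.
\end{lem}

\begin{proof}
A small deformation makes both coordinates strictly monotone. We can then start
$\gamma$ at a point $(z_0,w_0)$ with $z_0\notin C'$ and $w_0\notin C$ and, if
the curves cross, with $z_0$ inside $C'$. Parametrize $C$ and $C'$ over $[0,1]$,
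starting at $z_0$ and $w_0$. Then $\gamma$ is an increasing path across the
unit square. The path along the bottom and right sides is
$C\times w_0+z_0\times C'$. Its index is the number of true statements among
``$w_0$ is inside $C$'' and ``$z_0$ is inside $C'$''. To obtain $\ind\gamma$,
subtract the local degrees of the zeros of $w-z$ between the two paths.
If the curves are disjoint, there are no zeros and both claims follow. If they
cross, the square contains two zeros, of degrees $+1$ and $-1$, and
$\ind\gamma\ge1-1=0$.
\end{proof}

We extend the index to chains which end on the complement of $G$. Since $G$ is
simply connected, we can choose for each $g\notin G$ a continuous branch
$\ell(g,w)$ of $\arg(w-g)$ on $G$. Call a chain $\Gamma$ \emph{anchored} if
$\partial\Gamma$ is a combination of points $(g,w)$ with $g\notin G$ and
$w\in G$. Extending $\ell$ linearly, put
\[
\ind\Gamma:=\frac1{2\pi}\Big(\text{increment of $\arg(w-z)$ along $\Gamma$}
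\;-\;\ell(\partial\Gamma)\Big).
\]
This is an integer and is additive in $\Gamma$. By continuity it does not
change when the second coordinate is deformed through anchored chains avoiding
the diagonal. Moreover
\begin{equation}\label{eq.rest}
\ind(g\times\sigma)=0\quad\text{for $g\notin G$ and every path $\sigma$ in $G$.}
\end{equation}

\begin{lem}\label{lem.arcs}
Let $\cP$ fill $G$. There are integers $N_e$, one for each boundary edge, such
that $\sum_e N_e=1$ and
\[
\ind(\beta_e\times w)\le N_e\quad\text{for }w\in G\setminus\beta_e,
\qquad\text{with equality for }w\in O.
\]
\end{lem}

\begin{proof}
The index is locally constant on $G\setminus\beta_e$, so it has a constant
value $N_e$ on $O$. By \eqref{eq.bd}, $\sum_e\beta_e=\sum_v\delta_v$ is the sum
of the boundaries of all disks and interstices. It winds once about the center
of any disk, whence $\sum_e N_e=1$.

Given $w\in G\setminus\beta_e$, follow a path in $G\setminus\{x_e\}$ from $w$
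to $O$. If it reaches $O$ without meeting $\beta_e$, the index at $w$ is $N_e$.
Otherwise it first meets $\beta_e$ at an inner point of one of its two arcs,
coming from outside the corresponding disk, that is, from the right. Stepping
across into the disk raises the index by $1$, so the index at $w$ is $N_e-1$.
\end{proof}

\section{Fixed Vertices}\label{sec.fixed}

The following lemma is the heart of the proof.

\begin{lem}[Existence of Fixed Vertices]\label{lem.key}
Let $\cP$ fill $G$ and let $\cP'$ be contained in $G$. Let $W\ne V$ be a
connected set of vertices which contains a boundary vertex, and also an
interior vertex $\alpha$ with concentric disks $D_\alpha,D'_\alpha$. Put
$Z:=\bigcup_{v\in W}\overline{D_v}$. Suppose that for each outer neighbor $a$
of $W$ the disks $D_a$ and $D'_a$ lie in the same component of $G\setminus Z$.
Then $W\setminus\{\alpha\}$ contains a fixed vertex.
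\end{lem}

Throughout this section we assume, for a contradiction, that $D'_v\ne D_v$ for
all $v\in W\setminus\{\alpha\}$. We attach a loop to each $v\in W$, perturb
$\cP'$, and then estimate the sum of the indices from both sides.

The letter $A$ denotes a connected component of $V\setminus W$. Neighboring
disks are joined through an interstice, so all $D_a$ with $a\in A$ lie in one
component $\Omega_A$ of $G\setminus Z$. Since $W$ is connected and contains a
boundary vertex, $Z\cup(\C\setminus G)$ is connected. Hence $\Omega_A$ is
simply connected.

\subsection{The Loops}

For $v\in W$ we define a monotone loop $\gamma_v$ in
$\partial D_v\times\partial D'_v$ which passes through $(x_e,x'_e)$ for every
edge $e\ni v$. It consists of a path $\gamma_{v\tau}$ in
$\sigma_{v\tau}\times\sigma'_{v\tau}$ for each face $\tau\ni v$ and, if $v$ is
a boundary vertex, a path in $\delta_v\times\delta'_v$.
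\begin{itemize}
\item[(i)] If $\tau\subset W$, then $\gamma_{v\tau}$ is the graph of $M_\tau$
over $\sigma_{v\tau}$.

\item[(ii)] If $\tau$ has one or two vertices in $W$, fix an edge $e$ of $\tau$
containing them and put $p_\tau:=x_e$. For $v\in\tau\cap W$ let $y_{v\tau}$ be
the endpoint of $\sigma'_{v\tau}$ other than $x'_e$, and put
\[
\gamma_{v\tau}:=p_\tau\times\sigma'_{v\tau}+\sigma_{v\tau}\times y_{v\tau},
\]
the two moves being made in the order which gives a path. Note that $y_{v\tau}$
also lies on a side $\sigma'_{a\tau}$ with $a\notin W$.

\item[(iii)] If $\delta_v$ runs from $x_e$ to $x_f$, the path in
$\delta_v\times\delta'_v$ is
\[
\beta_{ve}\times x'_e+g_v\times\delta'_v+\beta_{vf}\times x'_f .
\]
\end{itemize}

\subsection{The Perturbation}

\begin{lem}\label{lem.pert}
There is a conformal map $\varphi$ of a neighborhood of $\overline G$ with the
following property. If all primed objects, and the second coordinates of the
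loops, are replaced by their images under $\varphi$, then:
\begin{itemize}
\itemsep0mm
\item[{\rm(a)}] $\Pi'\subset G$, and $g_v\notin\overline{D'_v}$ for all
boundary vertices $v\in W$;
\item[{\rm(b)}] if $a\in A$ is an outer neighbor of $W$, then all sides
$\sigma'_{a\tau}$ lie in $\Omega_A$;
\item[{\rm(c)}] for $v\in W$ the curves $\partial D_v$ and $\partial D'_v$ meet
transversally in at most two points, and for $v=\alpha$ one lies inside the
other;
\item[{\rm(d)}] the loops $\gamma_v$ avoid the diagonal.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $D_\alpha$ is the unit disk. Let $T$ be the finite set
consisting of
\begin{itemize}
\itemsep0mm
\item the points of $\Pi'\setminus G$, which are contact points of boundary
edges in $\cP'$,
\item those points $g_v$ which lie on $\partial D'_v$,
\item the points where a disk $D_v$, $v\in W\setminus\{\alpha\}$, touches the
disk $D'_a$ of an outer neighbor.
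\end{itemize}
Then $|t|>1$ for all $t\in T$. Indeed, points of the first two kinds are not in
$G$, and three disjoint disks $D_\alpha,D_v,D'_a$ have no common boundary point.
Each $t\in T$ lies on one circle of $\cP'$ or on two tangent ones. Let $\xi_t$
be a unit vector tangent to them at $t$, pointing out of $\Pi'$ if $t$ is of
the first kind. There is a polynomial $\eta$ with
\[
\eta(t)=\xi_t,\quad \eta'(t)=0\quad(t\in T),\qquad
|\eta(z)+z|\le\tfrac12\quad(|z|\le1).
\]
To see this, write $\eta(z)=-z+z^nq(z)$ and determine $q$, of degree less than
$2|T|$, by Hermite interpolation. The prescribed values of $q$ and $q'$ are
$O(n|t|^{-n})$, so $q\to0$ as $n\to\infty$.

Let $\psi(z):=z+\varepsilon\eta(z)$ with small $\varepsilon>0$. This map is
injective on a fixed large disk, and we first try $\varphi=\psi^{-1}$. In the
following verifications the primed objects are still the original ones.

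(a) Near a point $t$ of the first kind, $\Pi'$ coincides with a half-plane with
outer normal $\xi_t$. There $w-\varphi(w)=\varepsilon\eta(\varphi(w))$ has a
positive component along $\xi_t$, so $\varphi$ moves the points of $\Pi'$ into
$\operatorname{int}\Pi'\subset G$. The rest of $\Pi'$ is a compact subset of
$G$ and stays in $G$. Next, if $g_v\in\overline{D'_v}$, then $g_v\in T$, and
$\psi$ moves $g_v$ along the tangent, off $\overline{D'_v}$. Otherwise
$\psi(g_v)\notin\overline{D'_v}$ by continuity.

(b) We claim that $\psi(\overline{D_v})\cap\overline{D'_a}=\emptyset$ for all
$v\in W$. By hypothesis $D_v\cap D'_a=\emptyset$. For $v=\alpha$ the claim
follows from
\begin{equation}\label{eq.alpha}
|\psi(z)|\le(1-\varepsilon)|z|+\varepsilon/2<1\qquad(|z|\le1).
\end{equation}
For $v\ne\alpha$ we need only consider the case that $D_v$ touches $D'_a$ at
some $t\in T$. A point $z\in\overline{D_v}$ has distance at least
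$|z-t|^2/(2r_v)$ from the common tangent, while
$\psi(z)=z+\varepsilon\xi_t+O(\varepsilon|z-t|^2)$. So for $z\ne t$ the tangent
strictly separates $\psi(z)$ from $D'_a$, and
$\psi(t)=t+\varepsilon\xi_t\notin\overline{D'_a}$. This proves the claim.
The center of $D'_a$ lies in the open set $\Omega_A$ and stays there under
$\varphi$. Each point of $\sigma'_{a\tau}$ is joined to it by a radius in
$\Pi'\cap\overline{D'_a}$. By (a) and the claim, $\varphi$ maps this radius
into $G\setminus Z$, hence into $\Omega_A$.

(c) If $r'_\alpha\ge1$, then $\psi(\overline{D_\alpha})\subset D'_\alpha$ by
\eqref{eq.alpha}. If $r'_\alpha<1$, then
$\overline{D'_\alpha}\subset\psi(D_\alpha)$ by continuity. For $v\ne\alpha$,
with centers $c_v$ and $c'_v$, consider
\[
F(\theta):=\big|\psi(c_v+r_ve^{i\theta})-c'_v\big|^2-(r'_v)^2 .
\]
Since $D'_v\ne D_v$, for $\psi=\mathrm{id}$ this function is either a nonzero
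constant or of the form $k_0+k_1\cos(\theta-\theta_0)$ with $k_1\ne0$. So for
every $\psi$ which is $C^2$-close to the identity, $F$ has no zeros or exactly
two critical points. In both cases it has at most two zeros.

Everything shown so far persists if a small constant $b$ is added to $\psi$.
Transversality in (c) fails only if $b$ is a critical value of $w-\psi(z)$ on
some $\partial D_v\times\partial D'_v$, and (d) fails only if $b$ is a value of
$w-\psi(z)$ on one of the piecewise smooth loops. By Sard's theorem these
values form a null set. Choose a small $b$ outside it and let
$\varphi:=(\psi+b)^{-1}$.
\end{proof}

\subsection{The Count}

\begin{proof}[Proof of Lemma~\ref{lem.key}]
Make the replacement of Lemma~\ref{lem.pert}. By (c), (d) and
Lemma~\ref{lem.circle}, every $\gamma_v$ has nonnegative index and
$\ind\gamma_\alpha=1$. For an upper bound we sort the pieces of
$\sum_{v\in W}\gamma_v$ into anchored chains of four types.
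\smallskip

\noindent{\bf Type 1.}
For a face $\tau\subset W$, the three paths $\gamma_{v\tau}$ form the graph of
the holomorphic map $\varphi\circ M_\tau$ over $-\partial I_\tau$. By the
argument principle this cycle has index at most $0$.
\smallskip

\noindent{\bf Type 2.}
Consider $g_v\times\delta'_v$. By (a), we can deform $\delta'_v$ within
$\overline{D'_v}$, avoiding $g_v$ and keeping its endpoints, to the images of
two radii, which lie in $\Pi'\subset G$. By \eqref{eq.rest} the index is $0$.
\smallskip

\noindent{\bf Type 3.}
For a boundary edge $e\subset W$, the two paths $\beta_{ve}\times x'_e$ form
$\beta_e\times x'_e$. Since $x'_e\in\Pi'\subset G$, the index is at most $N_e$
by Lemma~\ref{lem.arcs}.
\smallskip

\noindent{\bf Type 4.}
Each remaining piece $\gamma_{v\tau}$ or $\beta_{ve}\times x'_e$ belongs to a
face or boundary edge which meets exactly one component $A$. Let $\Gamma_A$ be
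the sum of the pieces belonging to $A$. If an edge $e$ joins $v\in W$ to $A$,
both pieces of $\gamma_v$ at $(x_e,x'_e)$ belong to $\Gamma_A$. If $e\subset W$
lies in a face $\tau$ meeting $A$, one path $\gamma_{v\tau}$ ends at
$(x_e,x'_e)$ and the other starts there. Only endpoints $(g_v,x'_e)$ are left,
so $\Gamma_A$ is anchored. Put
\[
\widetilde\Gamma_A:=\Gamma_A+\sum_\tau p_\tau\times\partial I'_\tau ,
\]
where $\tau$ runs through the faces meeting both $W$ and $A$. The added cycles
avoid the diagonal by (b) and (d), and each has index $0$ or $1$. By
\eqref{eq.bd} they cancel the terms $p_\tau\times\sigma'_{v\tau}$ with $v\in W$
and leave terms $-p_\tau\times\sigma'_{a\tau}$ with $a\in A$. The second
coordinate of $\widetilde\Gamma_A$ thus stays on sides $\sigma'_{a\tau}$ of
outer neighbors $a\in A$, and (b) shows that $\widetilde\Gamma_A$ lies in
$Z\times\Omega_A$.

Contract the simply connected domain $\Omega_A$ within itself to the center $s$
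of a disk $D_a$, $a\in A$. This deforms $\widetilde\Gamma_A$ into
$\omega\times s$, where $\omega$ is the sum of the arcs $\sigma_{v\tau}$ and
$\beta_{ve}$ with $v\in W$ whose face or edge meets $A$. By \eqref{eq.bd},
\[
\omega=\sum_{e\cap A\ne\emptyset}\beta_e-\sum_{a\in A}\partial D_a
-\sum_{\tau\cap A\ne\emptyset}\partial I_\tau ,
\]
with $e$ running through boundary edges. The point $s$ lies in $O$, in exactly
one of these disks and in no interstice. Hence, by Lemma~\ref{lem.arcs},
\[
\ind\Gamma_A\le\ind\widetilde\Gamma_A=\ind(\omega\times s)
=\sum_{e\cap A\ne\emptyset}N_e-1 .
\]

Every boundary edge lies in $W$ or meets exactly one component $A$. If $k$ is
the number of components, adding the four types gives
\begin{equation}\label{eq.final}
1\le\sum_{v\in W}\ind\gamma_v\le\sum_eN_e-k=1-k .
\end{equation}
But $k\ge1$, since $W\ne V$. This is the desired contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.proof}

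By (C1) and (C2), Lemma~\ref{lem.key} applies to $W=V^+$: for each lower
neighbor $a$, both $D_a$ and $D'_a$ lie in the connected subset $G^-$ of
$G\setminus Z$. So there is a fixed vertex other than $\alpha$. The crosscut is
not needed after this point. We claim:
\begin{quote}
Let $v$ be an interior vertex with concentric disks $D_v,D'_v$, and suppose
that some vertex other than $v$ is fixed. Then $v$ and all its neighbors are
fixed.
\end{quote}
Delete all fixed vertices other than $v$, and let $W$ be the component of $v$
in what remains. Then $W\ne V$, all outer neighbors of $W$ are fixed, and no
vertex of $W\setminus\{v\}$ is fixed. By Lemma~\ref{lem.key}, with $v$ in place
of $\alpha$, the set $W$ cannot contain a boundary vertex. By
Lemma~\ref{lem.max} all its vertices are therefore fixed. So $W=\{v\}$, and the
claim follows.

The claim applies to $\alpha$. Whenever it applies to a vertex, it also applies
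to each interior neighbor of that vertex. By induction along paths of interior
vertices, every vertex accessible from $\alpha$ is fixed.\qed

\section{Concluding Remarks}

Conditions (C1) and (C2) do not require the lower vertices to reach the
boundary. Since $K$ has no cut vertex, we may take $V^-=\{u\}$ and $G^-=D_u$
for any vertex $u\ne\alpha$. This gives the following analogue of the fact that
an analytic self-map of $G$ with two fixed points is the identity. It contains
the uniqueness theorem for discrete conformal mappings \cite[Theorem~3]{KW}.

\begin{thm}
Let $\cP$ fill $G$ and let $\cP'$ be contained in $G$. Suppose that $D_\alpha$
and $D'_\alpha$ are concentric for an interior vertex $\alpha$, and that
$D'_u\subset D_u$ for some vertex $u\ne\alpha$. Then all vertices accessible
from $\alpha$ are fixed.
\end{thm}

Finally we explain why we have avoided loners. In~\cite{KW}, an upper vertex
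$v$ next to the crosscut is a loner if $D'_v$ meets no disk $D_u$ of another
such vertex. The conditions on the crosscut alone do not produce one. Let $K$
be a single face $\{u,v,a\}$ with $V^-=\{a\}$. Let $D_u,D_v,D_a$ be the unit
disks centered at $-1$, $1$, $-i\sqrt3$, and let $G$ be their circumscribed
disk. Let $D'_u,D'_v$ have radius $1/2$ and centers $(1-i)/2$, $(-1-i)/2$, and
let $D'_a$ be a tiny disk touching both from above. Then $D'_a$ lies in the
maximal lower domain, but $D'_u$ meets $D_v$ and $D'_v$ meets $D_u$.
The example has no vertex $\alpha$, so it does not contradict the existence of
loners asserted in \cite[Lemma~11]{KW}. It does show that a proof of that lemma
has to use $\alpha$, and we could not find such a use in the arXiv version.
For winding numbers a half-turn of this kind causes no difficulty.

\section*{Glossary}

\begin{tabbing}\hspace*{26mm}\=\kill
$\beta_{ve},\ \beta_e$ \> arc of $\delta_v$ between $g_v$ and $x_e$; sum of the two such arcs at $e$\\
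$\gamma_v$ \> monotone loop in $\partial D_v\times\partial D'_v$\\
$\delta_v,\ g_v$ \> exterior arc of $D_v$; chosen point of $\partial G$ on it\\
$I_\tau,\ \sigma_{v\tau}$ \> interstice of the face $\tau$; its side on $\partial D_v$\\
$\Pi,\ O$ \> union of the triangles; its interior together with the disks\\
$x_e$ \> contact point of the edge $e$\\
$Z,\ \Omega_A$ \> union of the closed disks of $W$; component of $G\setminus Z$ belonging to $A$
\end{tabbing}

\end{document}
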